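# Coulomb-resummed QCD sum rules and lower bounds on the fully-heavy tetraquark masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the QCD sum rules for the diquark-antidiquark type $QQ\bar Q\bar Q$ currents with $J^{PC}=0^{++}$, $1^{+-}$, $2^{++}$ and $1^{--}$ in the heavy-quark limit, keeping the color mixing exactly. We calculate the $\alpha_s^2/v^2$ term of the S-wave spectral densities. To all orders in $\alpha_s/v$, we then prove an operator inequality which bounds every tetraquark binding energy by half of the corresponding one in the positronium molecule, in Coulomb units. The published spectrum of that molecule is the only numerical input. It follows that none of the four currents has a pole at or below the two-quarkonium threshold. The S-wave channels begin exactly at $2M_{1S}$, and the vector channel begins no lower than $2M_{1S}+\frac12(M_{1P}-M_{1S})$. The bounds hold for sum rules with any number of radial excitations and any Borel parameter or continuum threshold. Confinement and relativistic corrections are not included.

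## 1 Introduction

Since the LHCb collaboration found the $X(6900)$ in 2020 [1], the $J/\psi J/\psi$ spectrum has been measured with growing precision by the ATLAS and CMS collaborations [2,3]. With $315\,\mathrm{fb}^{-1}$ of data, CMS has established three interfering structures [3],

$$
\begin{aligned}
M_{X(6600)}&=6593^{+15}_{-14}\pm25\ \mathrm{MeV},\\
M_{X(6900)}&=6847\pm10\pm15\ \mathrm{MeV},\\
M_{X(7100)}&=7173^{+9}_{-10}\pm13\ \mathrm{MeV},
\end{aligned}
$$

and its angular analysis favors $J^{PC}=2^{++}$ [4]. It remains open whether the family has a lighter member near or below the $J/\psi J/\psi$ threshold.

In Ref. [5], Wang combined one-pole and two-pole sum rules with Regge trajectories to obtain four levels in each of the $0^{++}$, $1^{+-}$, $2^{++}$ and $1^{--}$ channels. The ground states came out at $6.20$, $6.24$, $6.27$ and $6.33$ GeV. That calculation is of leading order in $\alpha_s$, and its energy scale was guided by the expectation of a ground state near $2M_{J/\psi}$. Another scale gives $5.99$ GeV for the same scalar current [6]. Other sum rules put fully-bottom states near $18.5$ GeV, far below threshold [7], or associate the lowest tensor state with the $X(6600)$ [8]. The most complete calculation known to us is the next-to-leading order one of Wu et al. [9], where the corrections typically move the masses by more than $0.5$ GeV. None of these analyses fixes the ground state relative to the threshold.

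Few-body studies have long indicated that equal-mass tetraquarks are unbound [10]. For the color-Coulomb interaction, the evidence comes from the variational calculation of Czarnecki, Leng and Voloshin [11] and from Monte Carlo calculations [12]. A lattice search in the bottom sector was also negative [13]. Lower bounds on the mass are harder to obtain. Richard has compared tetraquarks with the positronium molecule $\mathrm{Ps}_2$ for frozen color wave functions [14]. With color mixing, Richard, Valcarce and Vijande used Hall-Post inequalities to exclude binding beyond $40$ MeV in a potential model, and pointed out that this method cannot exclude binding altogether [15].

Here we carry the Coulomb part of the sum rules one order beyond Ref. [9]. We then derive a lower bound which includes color mixing and reaches the threshold exactly. As far as we know, both results are new. They concern the heavy-quark limit, and they do not determine the positions of the three observed resonances.

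Section 2 contains the sum rules and the proof of the inequality. In section 3 we insert the $\mathrm{Ps}_2$ spectrum and obtain the mass bounds. We conclude in section 4, and evaluate the integrals in the Appendix.

## 2 QCD sum rules for the ground states and radial excited states with Coulomb resummation

The currents of Ref. [5] are built from the diquark $D^i_\mu=\varepsilon^{ijk}Q_j^TC\gamma_\mu Q_k$ and the corresponding antidiquark,

$$
J=D^i_\mu\bar D^{i\mu},\qquad
J^1_{\mu\nu}=D^i_\mu\bar D^i_\nu-D^i_\nu\bar D^i_\mu,\qquad
J^2_{\mu\nu}=\frac{D^i_\mu\bar D^i_\nu+D^i_\nu\bar D^i_\mu}{\sqrt2}. \tag{1}
$$

We write $\sqrt s=4m+E$, with $m$ the pole mass. For $\Lambda_{QCD}\ll m\alpha_s^2$ and $|E|\ll m$, the terms $(\alpha_s/v)^n$ are summed by the leading Hamiltonian of potential NRQCD [11,12,16,17],

$$
H=H_0-\kappa\sum_{i<j}\frac{g_{ij}}{r_{ij}},\qquad
g_{ij}=-\frac34F_i\cdot F_j,\qquad \kappa=\frac43\alpha_s . \tag{2}
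$$

Here $1,2$ are the quarks, $3,4$ are the antiquarks, $F_i$ are the color generators, and $H_0$ is the kinetic energy in the rest frame. By the heavy-quark limit we mean Eq. (2). It gives the quarkonium masses

$$
M_{1S}=2m-E_B,\qquad M_{1P}=2m-\frac{E_B}{4},\qquad E_B=\frac{m\kappa^2}{4}. \tag{3}
$$

The Hamiltonian conserves $L^P$ and the pair spins $S_{12}$ and $S_{34}$. We call a set of these labels a sector. The spatial components of $D_\mu$ annihilate a spin-1 pair. At leading order $\partial^\mu D_\mu=0$, so $D_0$ annihilates the same pair with an extra factor of its total momentum. All four currents therefore have $S_{12}=S_{34}=1$. The scalar, axialvector and tensor currents have $L^P=0^+$, and the vector current has $L^P=1^-$.

As in Ref. [11], we span the color space by

$$
|a\rangle=|(13)_1(24)_1\rangle,\qquad |b\rangle=|(14)_1(23)_1\rangle,\qquad \langle a|b\rangle=\frac13 .
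$$

The antitriplet-triplet state is $|3\rangle=\sqrt{3/4}\,(|a\rangle-|b\rangle)$, and the sextet-antisextet state is $|6\rangle=\sqrt{3/8}\,(|a\rangle+|b\rangle)$. A quark-antiquark pair has $g=1$ in the singlet and $g=-1/8$ in the octet. Together with $\sum_iF_i=0$, this gives

$$
\begin{aligned}
g_{13}=g_{24}&=G_a=\tfrac18\left(9|a\rangle\langle a|-1\right),\\
g_{14}=g_{23}&=G_b=\tfrac18\left(9|b\rangle\langle b|-1\right),\\
g_{12}=g_{34}&=G_c=1-G_a-G_b .
\end{aligned} \tag{4}
$$

### The spectral densities through second order

Near threshold, the Borel weight $e^{-s/T^2}$ is proportional to $e^{-tE}$ with $t=8m/T^2$. As in Voloshin's treatment of quarkonium [16], the Coulomb interaction multiplies each S-wave Borel transform by

$$
Z=\frac{\langle 0,3|e^{-tH}|0,3\rangle}{\langle 0|e^{-tH_0}|0\rangle}=1+c_1\xi+c_2\xi^2+\cdots,\qquad \xi=\kappa\sqrt{mt}, \tag{5}
$$

where $0$ denotes coincident positions.

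The Appendix shows that one exchange within the pair $p$ contributes $\sqrt\pi\,\xi\langle g_p\rangle$. Two time-ordered exchanges contribute $\xi^2\ell(\gamma)\langle g_{p'}g_p\rangle$, where

$$
\ell(\gamma)=\frac4\pi\int_0^1dy\,\frac{-\ln y}{1-y^2}\,\frac{\arcsin\gamma y}{\gamma y}. \tag{6}
$$

The argument is $\gamma=1$, $\frac12$ or $0$ when the two pairs have two, one or no particles in common. The values are $\ell(1)=\pi^2/6$, $\ell(\frac12)=1.5840$ and $\ell(0)=\pi/2$.

Let $\Gamma=\langle3|G_a^2+G_b^2+G_c^2|3\rangle$. By Eq. (4), identical pairs and disjoint pairs each have total color weight $2\Gamma$. Since $\sum_pg_p=2$, the remaining pairs have weight $4-4\Gamma$. From $|\langle a|3\rangle|^2=|\langle b|3\rangle|^2=\frac13$ and $G_c|3\rangle=\frac12|3\rangle$, we find $\Gamma=\frac{11}{32}+\frac{11}{32}+\frac14=\frac{15}{16}$. Hence

$$
c_1=2\sqrt\pi,\qquad c_2=\frac{5\pi^2}{16}+\frac{15\pi}{16}+\frac14\ell\!\left(\tfrac12\right)=6.4255 . \tag{7}
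$$

The free density behaves as $\rho^{(0)}\propto E^{7/2}$. Inverting the Laplace transform term by term, we obtain for all three S-wave currents

$$
\rho=\rho^{(0)}\left[1+\frac{35\pi}{16}\,\kappa\sqrt{\frac mE}+\frac72\,c_2\,\kappa^2\frac mE+\cdots\right]. \tag{8}
$$

This expansion holds for $E\gg E_B$, whereas the two-quarkonium threshold is at $E=-2E_B$. To locate the ground state we need $H$ to all orders.

### The inequality to all orders

We now measure energies in units of $E_B$ and lengths in units of $2/(m\kappa)$, so the threshold is at $-2$. We write $O[f]=\langle f|O|f\rangle$ and $v_{ij}=-2/r_{ij}$, and define

$$
V_a=v_{13}+v_{24},\qquad V_b=v_{14}+v_{23},\qquad V_c=v_{12}+v_{34},
$$

$$
K_{a}=H_0+V_{a}+2,\qquad K_{b}=H_0+V_{b}+2,\qquad W_a=V_b-V_c,\qquad W_b=V_a-V_c .
$$

The operators $K_a,K_b\ge0$ describe two non-interacting mesons. The operator

$$
\mathcal H=K_a+W_a=K_b+W_b \tag{9}
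$$

is the Hamiltonian of $\mathrm{Ps}_2$, measured from its threshold in units of the positronium binding energy. We call its lowest eigenvalue $-B$. In this section we assume only

$$
B\le\frac18 , \tag{10}
$$

while the known value is $B=0.064$.

Any color-singlet state can be written as $\Psi=f|a\rangle+g|b\rangle$. From Eq. (4), the matrix elements of $(G_a,G_b,G_c)$ are $(1,0,0)$ in $|a\rangle$, $(0,1,0)$ in $|b\rangle$, and $\frac13(1,1,-1)$ between the two. Thus

$$
(H+2)[\Psi]=K_a[f]+K_b[g]+\frac23\,\mathrm{Re}\langle f|\mathcal H|g\rangle .
$$

Eliminating the cross term in favor of $\mathcal H[f+g]$, we arrive at the identities

$$
3(H+2)[\Psi]=\mathcal H[f+g]+(2K_a-W_a)[f]+(2K_b-W_b)[g], \tag{11}
$$

$$
3\|\Psi\|^2=\|f+g\|^2+2\|f\|^2+2\|g\|^2 . \tag{12}
$$

The main step is to show that the last two terms of Eq. (11) are positive. They are related by $3\leftrightarrow4$, so we treat the first and drop its subscript.

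Let $\mathbf r=\mathbf r_1-\mathbf r_3$ and $\mathbf r'=\mathbf r_2-\mathbf r_4$. Let $\mathbf x$ be the separation of the two meson centers, with conjugate momentum $\mathbf p$. With $v(\mathbf r)=-2/r$ and $h=-\nabla_r^2+v(\mathbf r)$,

$$
K=\frac{p^2}{2}+(h+1)+(h'+1),\qquad
W=\sum_\pm\left[v\!\left(\mathbf x\pm\frac{\mathbf r+\mathbf r'}2\right)-v\!\left(\mathbf x\pm\frac{\mathbf r-\mathbf r'}2\right)\right]. \tag{13}
$$

The operator $h+1$ vanishes on $\phi=e^{-r}/\sqrt\pi$ and is at least $3/4$ on the orthogonal complement.

Each of the reflections $\mathbf r\to-\mathbf r$ and $\mathbf r'\to-\mathbf r'$ preserves $K$ and reverses the sign of $W$. So $K-W$ is unitarily equivalent to $K+W=\mathcal H$, and Eq. (10) gives the two-sided bound

$$
-\left(K+\tfrac18\right)\le W\le K+\tfrac18 . \tag{14}
$$

We classify wave functions by their parities under the two reflections. Then $W$ connects only $(+-)$ with $(-+)$, and $(++)$ with $(--)$. In the first block $K\ge3/4$, so Eq. (14) gives $\pm W\le\frac76K$.

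In the second block, take smooth functions $u$ of type $(++)$ and $w$ of type $(--)$. Both mesons are excited in $w$, so

$$
\|w\|^2\le\frac23K[w]. \tag{15}
$$

The Schwarz inequality gives $|\langle u|W|w\rangle|^2\le K[u]\;K^{-1}[Ww]$. To estimate the last factor, we apply to the spectrum of $K$ the elementary inequality

$$
\frac1k\le\frac{2}{k+\frac18}+\theta\!\left(\tfrac18-k\right)\frac{1-8k}{k(1+8k)},\qquad k>0 . \tag{16}
$$

By Eq. (14), the operator $(K+\frac18)^{-1/2}W(K+\frac18)^{-1/2}$ has norm at most one. The first term of Eq. (16) therefore contributes at most

$$
2\left(K+\tfrac18\right)[w]\le\frac{13}{6}K[w]. \tag{17}
$$

The second term involves only the states $e^{i\mathbf p\cdot\mathbf x}\phi(r)\phi(r')$ with $k=p^2/2$ and $p<1/2$. For every $\mathbf p$, their overlap with $Ww$ satisfies

$$
\left|\langle e^{i\mathbf p\cdot\mathbf x}\phi\phi'|W|w\rangle\right|^2\le\|w\|^2\int d^3x\,d^3r\,d^3r'\,W^2\phi^2\phi'^2=26\pi\|w\|^2 . \tag{18}
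$$

The integral is evaluated in the Appendix. With Eq. (15), the second term contributes at most

$$
26\pi\cdot\frac23K[w]\int_{p<1/2}\frac{d^3p}{(2\pi)^3}\,\frac{2}{p^2}\,\frac{1-4p^2}{1+4p^2}=\frac{13(\pi-2)}{3\pi}K[w]. \tag{19}
$$

Adding Eqs. (17) and (19), we obtain

$$
|\langle u|W|w\rangle|^2\le\lambda^2K[u]K[w],\qquad \lambda^2=\frac{13}{2}-\frac{26}{3\pi}=3.741\ldots<1.94^2 .
$$

It follows that $|W[u+w]|=2|\mathrm{Re}\langle u|W|w\rangle|\le\lambda K[u+w]$. Hence $\pm W\le1.94\,K$ in both blocks, and by continuity this holds for all states of finite kinetic energy.

The sextet component of $\Psi$ is $\psi_6=\langle6|\Psi\rangle=\sqrt{2/3}\,(f+g)$. Equation (11) now gives our main inequality,

$$
\boxed{\;(H+2)[\Psi]\ \ge\ \frac12\,\mathcal H[\psi_6]+\frac1{50}\Big(K_a[f]+K_b[g]\Big).\;} \tag{20}
$$

The color state $|6\rangle$ is symmetric in the quarks and in the antiquarks. If $\Psi$ obeys the Pauli principle, then $\psi_6$ is an allowed wave function of two electrons and two positrons in the same sector. This has two consequences.

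**(i) In each sector, the $n$-th tetraquark binding energy is at most half of the $n$-th binding energy of $\mathrm{Ps}_2$.** Suppose that $H+2$ has $n$ eigenvalues at or below $-\epsilon<0$. On the span of their eigenvectors, Eq. (20) gives $\mathcal H[\psi_6]\le-2\epsilon\|\Psi\|^2\le-2\epsilon\|\psi_6\|^2$. The first inequality shows that $\Psi\mapsto\psi_6$ is injective there. By the min-max principle, $\mathcal H$ has $n$ eigenvalues at or below $-2\epsilon$.

**(ii) If $\mathcal H\ge0$ in a sector, that sector has no tetraquark level at or below threshold.** Indeed $K_a$ and $K_b$ have no normalizable zero mode, so the right side of Eq. (20) is strictly positive for $\Psi\ne0$.

### Any number of poles

Let $\rho$ be a positive spectral density whose support starts at $s_{\min}$ and has infinitely many points below the continuum threshold $s_0$. The sum rules with $N$ poles read

$$
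\sum_{n=1}^N\lambda_n^2M_n^{2k}e^{-M_n^2/T^2}=\int_{s_{\min}}^{s_0}ds\,s^k\rho(s)e^{-s/T^2},\qquad k=0,\dots,2N-1 . \tag{21}
$$

The cases $N=1,2$ are those of Ref. [5]. These equations define Gaussian quadrature, a classical construction related to the Lanczos analysis of lattice correlators [18]. The $M_n^2$ are the zeros of the $N$-th orthogonal polynomial for the weight $\rho\,e^{-s/T^2}$. Such zeros are simple and lie inside the integration interval [19], so for all $N$, $T^2$ and $s_0$,

$$
\sqrt{s_{\min}}<M_1<\cdots<M_N<\sqrt{s_0}. \tag{22}
$$

The resummed density is positive and is supported on the spectrum of $H$ in the sector of the current. A lower bound on $H$ therefore bounds every mass extracted from Eq. (21).

## 3 Numerical results and discussions

We take two inputs from atomic physics. In atomic units, the threshold for two ground-state positronium atoms is $-0.5$.

1. The ground state energy of $\mathrm{Ps}_2$ is $-0.516004$ [20], so $B=0.0640$. A hyperspherical calculation estimates the lower bound $-0.52087$ [21], or $B<0.084$. Equation (10) thus holds with a wide margin.

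2. For $L\le2$, $\mathrm{Ps}_2$ has four bound states, $0^+(A_1)$, $0^+(B_2)$, $0^+(E)$ and $1^-(B_2)$ [22]. Only the first lies below $-0.5$, and it has $S_{12}=S_{34}=0$. The others are bound relative to higher thresholds. The $1^-$ state lies at $-0.334408$ and also has $S_{12}=S_{34}=0$ [23]. Ref. [21] independently finds no S-wave bound state with two triplet pairs.

These are established numerical results, not analytic theorems, and the bounds below rest on them.

**The $0^{++}$, $1^{+-}$ and $2^{++}$ currents.** In the sector $L^P=0^+$, $S_{12}=S_{34}=1$, the second input gives $\mathcal H\ge0$. By (ii), there is no level at or below $2M_{1S}$.

This bound is optimal. Take $f=\phi(r)\phi(r')R^{-3/2}\chi(x/R)$, with $\chi$ smooth and supported in $1<x/R<2$, and antisymmetrize $f|a\rangle$ in the quarks. The direct terms of $H+2$ are of order $R^{-2}$, and the exchange terms vanish exponentially as $R\to\infty$. The spectrum therefore starts exactly at $2M_{1S}$.

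**The $1^{--}$ current.** In the sector $L^P=1^-$, $S_{12}=S_{34}=1$, the function $f$ is even under the interchange of the two mesons and odd under parity. Its projection on $\phi(r)\phi(r')$ would be both even and odd in $\mathbf x$, so it vanishes. Thus $K_a[f]\ge\frac34\|f\|^2$.

The reflection $\mathbf r'\to-\mathbf r'$ preserves $L^P$, and $\mathcal H\ge0$ on all $1^-$ states. Hence $(K_a-W_a)[f]\ge0$. The same two statements hold for $g$.

The same selection rule forbids two ground-state atoms in this sector of $\mathrm{Ps}_2$. Its continuum starts at $3/4$, and by the second input there is no bound state beneath it. Equations (11) and (12) then give

$$
3(H+2)[\Psi]\ge\frac34\left(\|f+g\|^2+\|f\|^2+\|g\|^2\right)\ge\frac98\|\Psi\|^2 . \tag{23}
$$

The mass is therefore at least $2M_{1S}+\frac38E_B$.

**All other currents.** By (i), no state of any quantum numbers is bound by more than $\frac12BE_B=0.032E_B$. For $L\le2$ there can be at most one bound state, a scalar with $S_{12}=S_{34}=0$. It would not couple to the currents in Eq. (1). Our inequality does not exclude this state, although Refs. [11,12] do not find it.

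In Table 1 we express the results through $\Delta=M_{1P}-M_{1S}=\frac34E_B$, which eliminates both the quark mass and the coupling.

| Channel | Lowest mass in the heavy-quark limit | $cc\bar c\bar c$ (GeV) | $bb\bar b\bar b$ (GeV) |
|---|---|---|---|
| $0^{++},1^{+-},2^{++}$ of Eq. (1) | $2M_{1S}$, not a pole | $6.14$ | $18.89$ |
| $1^{--}$ of Eq. (1) | $\ge2M_{1S}+\frac12\Delta$ | $6.37$ | $19.12$ |
| any $J^{PC}$ | $\ge2M_{1S}-0.043\Delta$ | $6.12$ | $18.87$ |

*Table 1: The mass bounds. The last two columns insert the spin-averaged masses $(M_{1S},M_{1P})=(3.069,3.525)$ GeV and $(9.445,9.900)$ GeV [24]. They are illustrations, since we have not bounded the corrections to Eq. (2).*

Table 1 derives the position $2M_{1S}$ which was anticipated in Ref. [5] by analogy with other exotic hadrons. It also shows that this position is the edge of a continuum. The S-wave masses $6.20$–$6.27$ GeV respect the bound, but in this limit they cannot represent isolated ground states. The vector mass $6.33\pm0.10$ GeV lies at the edge of the allowed range.

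Hyperfine effects spread the physical thresholds over $5.97$–$6.19$ GeV for charm and $18.80$–$18.92$ GeV for bottom, so small differences from Table 1 are not significant. A fully-bottom state near $18.5$ GeV [7], however, would need more than ten times the largest allowed binding. Likewise, a $2^{++}$ member of the CMS family below the $J/\psi J/\psi$ threshold could not be bound by the color-Coulomb force alone. Virtual states and resonances are not excluded.

Ref. [5] uses the ordering $M_1<\sqrt{s_0}<M_2<\sqrt{s_0'}<M_3$ as a consistency test for the radial excitations. By Eq. (22), the first and third inequalities hold for any positive density, even one without resonances. They give no evidence for a radial tower.

We can also estimate the effect of the new term in Eq. (7). Without continuum subtraction, the one-pole mass is

$$
M=4m+\frac{9}{2t}-\frac{d\ln Z}{dt}=4m+\frac{9}{2t}-\kappa\sqrt{\frac{\pi m}{t}}-(c_2-2\pi)\kappa^2m+O(\kappa^3). \tag{24}
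$$

For the illustrative values $m=1.275$ GeV, $T^2=4\,\mathrm{GeV}^2$ and $\alpha_s=0.3$, we have $\xi=0.72$ and $Z=1+2.56+3.34+\cdots$. Pole residues calculated at leading or next-to-leading order thus miss large Coulomb terms. The mass behaves better, because $c_2-2\pi=0.142$ is small. The first-order shift is $-0.50$ GeV, similar in sign and size to the on-shell results of Ref. [9]. The second-order shift is $-0.03$ GeV and does not depend on $T^2$.

Finally, part of the argument survives confinement. Equation (11) and the reflections use only the color algebra and a central pair potential. For any such potential with the color factors of Eq. (4), let $B$ be the binding energy of the abelian system in Eq. (9), with $2$ replaced by minus the two-meson energy $E_{th}$. Then $K\ge0$ and $K-W\ge-B$ give

$$
(H-E_{th})[\Psi]\ge-\frac B3\left(\|f+g\|^2+\|f\|^2+\|g\|^2\right)\ge-\frac34B\|\Psi\|^2 . \tag{25}
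$$

We have not determined $B$ for the Cornell potential.

## 4 Conclusion

We have studied the fully-heavy tetraquark sum rules with Coulomb interactions and exact color mixing. The $\alpha_s^2/v^2$ term of the S-wave spectral densities is given by Eqs. (7) and (8). To all orders, Eq. (20) bounds the tetraquark Hamiltonian by that of the positronium molecule.

Given the known spectrum of that molecule, the $0^{++}$, $1^{+-}$, $2^{++}$ and $1^{--}$ diquark-antidiquark currents have no pole at or below the two-quarkonium threshold in the heavy-quark limit. The bound is optimal in the three S-wave channels, and the vector channel lies higher by at least half the $1P$–$1S$ splitting. No choice of energy scale, Borel window or continuum threshold enters these statements. Predicting the masses of the $X(6600)$, $X(6900)$ and $X(7100)$ still requires confinement, spin forces and an explicit treatment of the two-charmonium continuum.

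## Appendix

**The Coulomb coefficients.** By the Feynman-Kac formula, $Z$ is the average of the time-ordered exponential of $\kappa\int_0^td\tau\sum_pg_p/r_p(\tau)$, taken in the color state $|3\rangle$. The average runs over free paths which begin and end at coincident positions.

Each component of $\mathbf r_p(\tau)$ is Gaussian with variance $\sigma^2=2\tau(t-\tau)/(mt)$. Put $z=\sqrt{\tau/(t-\tau)}$, so that $d\tau/\sigma=\sqrt{2mt}\,dz/(1+z^2)$. For $\tau<\tau'$, the correlation coefficient of $\mathbf r_p(\tau)$ and $\mathbf r_{p'}(\tau')$ has modulus $\eta=\gamma z/z'$.

From $\sigma/r=\sqrt{2/\pi}\int_0^\infty du\,e^{-u^2r^2/2\sigma^2}$ we obtain $\langle\sigma/r_p\rangle=\sqrt{2/\pi}$. Hence $\int_0^td\tau\langle1/r_p\rangle=\sqrt{\pi mt}$, which is the first-order term. At second order,

$$
\left\langle\frac{\sigma\sigma'}{r_pr_{p'}}\right\rangle=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{du\,du'}{\left[(1+u^2)(1+u'^2)-\eta^2u^2u'^2\right]^{3/2}}=\frac2\pi\,\frac{\arcsin\eta}{\eta}.
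$$

Setting $z=yz'$ and using

$$
\int_0^\infty\frac{z'\,dz'}{(1+z'^2)(1+y^2z'^2)}=\frac{-\ln y}{1-y^2},
$$

we arrive at Eq. (6). Expanding the arcsine gives

$$
\ell(\gamma)=\frac4\pi\sum_{n\ge0}\binom{2n}{n}\frac{(\gamma/2)^{2n}}{2n+1}\sum_{k\ge n}\frac1{(2k+1)^2}.
$$

Thus $\ell(0)=\pi/2$, and

$$
\ell\!\left(\tfrac12\right)=\frac4\pi\,(1.233701+0.009738+0.000575+0.000058+0.000007+\cdots)=1.5840 .
$$

For a single pair, the same expansion is the average of the Sommerfeld factor $Y/(1-e^{-Y})$, with $Y=\pi\kappa\sqrt{m/E}$, over the weight $\sqrt E\,e^{-tE}$. That average is $1+\sqrt\pi\,\xi+\pi^2\xi^2/6+\cdots$, which checks the first order and gives $\ell(1)=\pi^2/6$.

**The integral in Eq. (18).** The Fourier transform of $W$ with respect to $\mathbf x$ is

$$
\widetilde W=\frac{32\pi}{q^2}\,\sin\frac{\mathbf q\cdot\mathbf r}{2}\,\sin\frac{\mathbf q\cdot\mathbf r'}{2}.
$$

We also have $\int d^3r\,\phi^2\sin^2(\mathbf q\cdot\mathbf r/2)=\frac12\left[1-(1+q^2/4)^{-2}\right]$. Parseval's theorem, with $q=2u$, then gives

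$$
\begin{aligned}
\int d^3x\,d^3r\,d^3r'\,W^2\phi^2\phi'^2&=128\int_0^\infty\frac{dq}{q^2}\left[1-\frac1{(1+q^2/4)^2}\right]^2\\
&=64\int_0^\infty du\left[\frac{u^2}{(1+u^2)^2}+\frac{2u^2}{(1+u^2)^3}+\frac{u^2}{(1+u^2)^4}\right]\\
&=64\left(\frac\pi4+\frac\pi8+\frac\pi{32}\right)=26\pi .
\end{aligned}
$$
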